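\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lin}{\operatorname{lin}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{problem}[theo]{Problem}

\title{Asymptotic unconditionality, almost isometric embeddings,\\ and fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Cowell and Kalton that an asymptotically unconditional Banach space containing no copy of $\ell_1$ has the dual property $(au^*)$. Only the sequential form of the hypothesis, known as WORTH, is needed, and the space need not be separable. It follows that a separable space embeds almost isometrically into spaces with a shrinking $1$-unconditional basis if and only if it has WORTH and does not contain $\ell_1$, and that every nonreflexive space with WORTH contains $c_0$ or $\ell_1$. We also answer a question of Sims by showing that every Banach space with WORTH has the weak fixed point property.
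\end{abstract}

\section{Introduction}

In 1988 Sims \cite{Sims1} singled out a weak form of orthogonality which makes sense in every Banach space. A space $X$ has \emph{WORTH} if
\begin{equation}\label{worth}
\lim_n\bigl(\|x+x_n\|-\|x-x_n\|\bigr)=0
\end{equation}
for every $x\in X$ and every weakly null sequence $(x_n)$. If (\ref{worth}) holds for all bounded weakly null nets, $X$ is called asymptotically unconditional, or is said to have \emph{property $(au)$}. The dual notion, \emph{property $(au^*)$}, asks that
\[
\lim_\alpha\bigl(\|x^*+x_\alpha^*\|-\|x^*-x_\alpha^*\|\bigr)=0
\]
for every $x^*\in X^*$ and every bounded weak$^*$-null net $(x_\alpha^*)$; for separable $X$ sequences suffice. Lima \cite{Lima} introduced it under the name $(wM^*)$.

These conditions are weak relatives of Kalton's properties $(M)$ and $(M^*)$ \cite{Kal}, in which the fixed vector may be replaced by any vector of the same norm. Kalton and Werner \cite{KW} proved that $(M)$ implies $(M^*)$ for separable spaces not containing $\ell_1$. From this duality they derived, by skipped blocking, intrinsic descriptions of the almost isometric subspaces of $c_0$ and of $\ell_p$-sums of finite-dimensional spaces.

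Following isomorphic work of Johnson and Zheng \cite{JZ}, Cowell and Kalton \cite{CK} carried out the second half of this programme for unconditional bases. They showed that a separable space has $(au^*)$ exactly when it embeds almost isometrically into spaces with a shrinking $1$-unconditional basis. The first half they left as a conjecture \cite[Section~1]{CK}: \emph{for separable spaces not containing $\ell_1$, properties $(au)$ and $(au^*)$ are equivalent.} They proved it under the additional assumption of the weak alternating Banach--Saks property, which holds for instance in reflexive spaces. We know of no later improvement. The main purpose of this paper is to prove the conjecture.

The paper is arranged as follows. Section~2 contains the main tool. As in \cite{KW}, we use Rosenthal's theorem and an alternating choice of finite-dimensional subspaces of $X$ and $X^*$ to obtain a sequence on which the asymptotic property holds as soon as one coordinate is skipped. The Hahn--Banach theorem transfers this to functionals, with an unknown error at the skipped coordinate. In \cite{KW} such errors are removed by averaging over the position of the gap, which requires an $\ell_p$-estimate or finite cotype. In \cite{CK} they are shown to produce an $\ell_1$ spreading model, and this is where the Banach--Saks hypothesis comes in. Our new step, Proposition~\ref{gap}, is to use two gaps which move away from each other. A persistent error then accumulates on a single functional, and this is incompatible with weak convergence alone.

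In Section~3 we deduce that an arbitrary Banach space has $(au^*)$ if and only if it has WORTH and does not contain $\ell_1$ (Theorem~\ref{main}). We then obtain the embedding theorem stated in the abstract, an extension of James's reflexivity criterion to spaces with WORTH, and a characterization of the shrinking unconditional metric approximation property. An example shows that (\ref{worth}) cannot be relaxed to an inequality with a constant close to~$1$.

Section~4 deals with the question for which WORTH was invented. A space has the \emph{weak fixed point property} if every nonexpansive selfmap of a nonempty weakly compact convex subset has a fixed point; $L_1$ fails it \cite{Als}. Sims asked whether WORTH implies this property (\cite{Sims1}, see also \cite{Sims2}). The answer was known to be positive for spaces with a $1$-unconditional basis \cite{Lin}, weakly orthogonal lattices \cite{Sims1}, spaces with $(M)$ \cite{GS}, and, by way of \cite{CK}, reflexive spaces with WORTH and separable spaces with $(au^*)$ \cite{FG}. Recent preprints establish the weak fixed point property for all reflexive spaces \cite{OAI} and for all spaces isomorphic to subspaces of $c_0$ \cite{Bar}; the latter also reports an extension to spaces with the Radon--Nikod\'ym property. None of these classes contains all spaces with WORTH.

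Theorem~\ref{main} and \cite{FG} answer Sims's question in the absence of $\ell_1$. In Theorem~\ref{fpp} we answer it in general by a direct argument, which also covers every space at Banach--Mazur distance less than $\sqrt6-1$ from a space with WORTH. Some remaining problems are collected in Section~5.

Scalars are real throughout. We write $B_X$ for the closed unit ball, $d(X,Y)$ for the Banach--Mazur distance, and $F_\perp$ for the annihilator in $X$ of a set $F\subset X^*$. Statement numbers in \cite{CK} and \cite{KW} refer to the arXiv versions.

\section{Reflections across a skipped coordinate}

The aim of this section is to pass from sign changes that need a gap to a sign change that needs none. The following notion is a dual form of the skipped unconditionality of \cite[Section~5]{CK}.

\begin{df}\label{refl}
Let $C\ge1$. A sequence $(e_k)_{k\ge0}$ in a Banach space $X$ is \emph{$C$-reflectable} if there are numbers $\lambda_m\ge1$ with $\prod_{m\ge1}\lambda_m\le C$ and the following property. For every $m\ge1$ and $g\in X^*$ there is $g'\in X^*$ with $\|g'\|\le\lambda_m\|g\|$ and
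\[
g'(e_k)=g(e_k)\quad(k<m),\qquad g'(e_k)=-g(e_k)\quad(k>m).
\]
Any such $g'$ is called a \emph{reflection of $g$ at $m$}.
\end{df}

Nothing is prescribed about $g'(e_m)$. To produce reflectable sequences we need two classical facts about a separable space not containing $\ell_1$:
\begin{itemize}
\item[(R1)] Every bounded sequence has a weakly Cauchy subsequence (Rosenthal; see \cite[Th.~2.e.5]{LT1}).
\item[(R2)] Every point in the weak closure of a bounded set is the weak limit of a sequence from that set (\cite{Ros}, \cite{BFT}).
\end{itemize}
The first lemma is the counterpart of \cite[Lemma~4.1]{KW} and \cite[Lemma~2.1]{CK}.

\begin{lemma}\label{cofin}
Let $X$ be a separable Banach space with WORTH which does not contain $\ell_1$. For every finite-dimensional $E\subset X$ and $\eps>0$ there is a finite-dimensional $F\subset X^*$ such that
\[
\|e-u\|\le(1+\eps)\|e+u\|\qquad(e\in E,\ u\in F_\perp).
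\]
\end{lemma}

\begin{proof}
If not, then for each finite-dimensional $F\subset X^*$ there are $e_F\in E$ and $u_F\in F_\perp$ violating the inequality. Necessarily $e_F\ne0$, so we may take $\|e_F\|=1$. Put $D_F=\|e_F-u_F\|-\|e_F+u_F\|$. From $\eps\|e_F+u_F\|<D_F\le2$ we get $\|u_F\|\le1+2/\eps$. The two norms $\|e_F\pm u_F\|$ add up to at least $2$, so the larger one is at least $1$, and
\[
D_F>\frac{\eps}{1+\eps}\,\|e_F-u_F\|\ge\frac{\eps}{1+\eps}=:2\delta .
\]
Direct the spaces $F$ by inclusion, so that $(u_F)$ is weakly null, and pass to a subnet along which $e_F\to e$ in norm. We see that $0$ is in the weak closure of
\[
\{u:\ \|u\|\le1+2/\eps,\ \ \|e-u\|-\|e+u\|\ge\delta\}.
\]
By (R2) this set contains a weakly null sequence, contrary to WORTH.
\end{proof}

The next construction is a one-dimensional version of the one in the proof of \cite[Th.~4.2]{KW}. For the use of the Hahn--Banach theorem compare also \cite[Lemma~5.2]{CK}.

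\begin{lemma}\label{select}
Let $X$ be as in Lemma~\ref{cofin}, let $(z_n)$ be weakly Cauchy in $X$, and let $x^*\in X^*$ and $C>1$. There are integers $n_0<n_1<\cdots$ and vectors $y_k\in X$ such that
\begin{itemize}
\item[\rm(a)] $\|y_k-z_{n_k}\|\to0$;
\item[\rm(b)] $x^*(y_k)$ does not depend on $k$;
\item[\rm(c)] the sequence $e_0=y_0$, $e_k=y_k-y_{k-1}$ $(k\ge1)$ is weakly null and $C$-reflectable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi\in X^{**}$ be the weak$^*$ limit of $(z_n)$, and fix $\lambda_m>1$ with $\prod\lambda_m\le C$. Together with the $y_k$ we choose finite-dimensional subspaces $F_0\subset F_1\subset\cdots$ of $X^*$, beginning with $F_0=\lin\{x^*\}$.

Suppose $F_k$ is given. The restriction map $X\to F_k^*$ is onto, hence open, and $z_n|_{F_k}\to\chi|_{F_k}$ in norm. So there are an index $n_k$, larger than those already chosen, and a vector $y_k$ with
\[
\|y_k-z_{n_k}\|\le2^{-k},\qquad f(y_k)=\chi(f)\quad(f\in F_k).
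\]
Lemma~\ref{cofin} then gives $F_{k+1}\supset F_k$ such that
\begin{equation}\label{skip}
\|e-u\|\le\lambda_{k+1}\|e+u\|\qquad\bigl(e\in\lin\{y_0,\dots,y_k\},\ u\in(F_{k+1})_\perp\bigr).
\end{equation}
Now (a) and (b) hold. By (a), $(y_k)$ is weakly Cauchy, so $(e_k)$ is weakly null.

Let $m\ge1$ and $g\in X^*$. Put $E=\lin\{e_0,\dots,e_{m-1}\}=\lin\{y_0,\dots,y_{m-1}\}$. By (\ref{skip}), $e+u\mapsto g(e-u)$ is a well-defined functional of norm at most $\lambda_m\|g\|$ on $E+(F_m)_\perp$. If $k>m$, both $y_k$ and $y_{k-1}$ agree with $\chi$ on $F_m$, and therefore $e_k\in(F_m)_\perp$. Thus any norm-preserving extension of this functional is a reflection of $g$ at $m$.
\end{proof}

We come to the central step. It concerns a functional which is almost zero on a long stretch $e_1,\dots,e_N$. The length $N$ must not depend on the functional, and no rate of weak convergence is available.

\begin{prop}\label{gap}
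Let $(e_k)_{k\ge0}$ be a weakly null $C$-reflectable sequence in a Banach space $X$, and put $y_n=e_0+\dots+e_n$. For every $\eta>0$ there is $N\in\N$ such that
\begin{equation}\label{gapineq}
h(y_0)-h(y_n-y_N)\le C\|y_n\|+\eta+\sum_{k=1}^N|h(e_k)|
\end{equation}
for all $h\in B_{X^*}$ and all $n>N$.
\end{prop}

\begin{proof}
The weak$^*$-open sets $\{g:|g(e_k)|<\eta\}$, $k\ge1$, cover $CB_{X^*}$. By compactness there is $M\ge1$ such that
\begin{equation}\label{left}
\text{each $g\in CB_{X^*}$ has $|g(e_k)|<\eta$ for some $k\in\{1,\dots,M\}$.}
\end{equation}
Put $r_j=M+1+2j$ for $j\ge0$. For $L\in\N$ consider the set of all $g$ with $|g(e_{r_j})|<\eta$ for at least $M$ indices $j<L$. These sets are weak$^*$-open, increase with $L$, and cover $X^*$. So we can fix $L$ such that
\begin{equation}\label{right}
\text{each $g\in CB_{X^*}$ has $|g(e_{r_j})|<\eta$ for at least $M$ indices $j<L$.}
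\end{equation}
We show that $N=M+2L$ works.

Assume that (\ref{gapineq}) fails for some $h$ and $n$. With $v=y_n-y_N$ and $\sigma=\sum_{k=1}^N|h(e_k)|$ this means
\begin{equation}\label{fail}
h(e_0)-h(v)-\sigma>C\|y_n\|+\eta .
\end{equation}
All reflections below take place at positions $m\in\{1,\dots,N\}$. Such a reflection preserves the value at $e_0$, changes the sign of the value at $v$, and preserves the modulus of the value at every $e_k$ with $k\ne m$.

For $i=0,\dots,L$ we shall construct $g_i\in X^*$ and $l_i\in\{1,\dots,M\}$ such that:
\begin{itemize}
\item[(a)] $\|g_i\|\le\prod_{l_i<k<r_i}\lambda_k$.
\item[(b)] $g_i(e_0)=h(e_0)$ and $g_i(v)=h(v)$.
\item[(c)] $|g_i(e_k)|=|h(e_k)|$ if $1\le k\le l_i$ or $r_i\le k\le N$.
\item[(d)] $|g_i(e_k)|>\eta$ if $l_i<k\le M$.
\item[(e)] There are at most $M-l_i$ indices $j<i$ with $|g_i(e_{r_j})|\le\eta$.
\end{itemize}
For $i=L$, conditions (a) and (e) contradict (\ref{right}), so this will finish the proof.

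Start with $g_0=h$ and $l_0=M$. Suppose that $i<L$ and that $g=g_i$ and $l=l_i$ have been found. Write $r=r_i$; then $l<r$ and $r+1\le N$. Let $g'$ be a reflection of $g$ at $l$, and let $g''$ be a reflection of $g$ at $r$. The product in (a) contains neither $\lambda_l$ nor $\lambda_r$, so both functionals have norm at most $C$. Their average $f=\frac12(g'+g'')$ satisfies $f(v)=-h(v)$ and
\[
f(e_k)=
\begin{cases}
g(e_k)&\text{if }0\le k<l,\\
\frac12\bigl(g'(e_l)+g(e_l)\bigr)&\text{if }k=l,\\
0&\text{if }l<k<r,\\
\frac12\bigl(g''(e_r)-g(e_r)\bigr)&\text{if }k=r,\\
-g(e_k)&\text{if }r<k\le N.
\end{cases}
\]
The unknown values created by earlier reflections all lie strictly between $l$ and $r$, and they have cancelled. Hence, by (b) and (c),
\[
C\|y_n\|\ge f(y_n)\ge h(e_0)-h(v)-\sigma+\tfrac12\bigl(g'(e_l)+g''(e_r)\bigr).
\]
In view of (\ref{fail}), at least one of $g'(e_l)$ and $g''(e_r)$ is less than $-\eta$. We keep the corresponding functional, and reflect it once more to restore the value at $v$.

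If $g''(e_r)<-\eta$, let $g_{i+1}$ be a reflection of $g''$ at $r+1$ and put $l_{i+1}=l$. The bound for the norm is multiplied by $\lambda_r\lambda_{r+1}$, and the moduli of the values at the $e_k$ change only for $k=r$ and $k=r+1$. As $r_{i+1}=r+2$, conditions (a)--(d) follow. So does (e), because $|g_{i+1}(e_{r_i})|>\eta$.

Otherwise $g'(e_l)<-\eta$. Let $g_{i+1}$ be a reflection of $g'$ at $r+1$ and put $l_{i+1}=l-1$. This time the bound for the norm is multiplied by $\lambda_l\lambda_{r+1}$, and the moduli change only for $k=l$ and $k=r+1$. This gives (a)--(c), and (d) holds because $|g_{i+1}(e_l)|>\eta$. In (e) the number of indices grows by at most one, while the bound grows by one. Finally $l_{i+1}\ge1$, since otherwise (a) and (d) would contradict (\ref{left}). The construction is complete.
\end{proof}

\section{Implications of WORTH in the absence of $\ell_1$}

We can now prove the conjecture of Cowell and Kalton. The `only if' part of the theorem is known; we repeat the argument of \cite[Section~2]{CK} because separability is assumed there.

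\begin{theo}\label{main}
A Banach space $X$ has property $(au^*)$ if and only if it has WORTH and contains no copy of $\ell_1$. In particular, WORTH, $(au)$ and $(au^*)$ are equivalent for spaces not containing $\ell_1$.
\end{theo}

\begin{proof}
Suppose that $X$ has WORTH, does not contain $\ell_1$, and fails $(au^*)$. After passing to a subnet, changing a sign and rescaling, we have $x^*\in X^*$, a bounded weak$^*$-null net $(x_\alpha^*)$ and $\theta>1$ with
\[
\|x^*+x_\alpha^*\|\le1,\qquad\|x^*-x_\alpha^*\|>\theta\qquad\text{for all }\alpha .
\]
Choose inductively members $u_n^*$ of the net and vectors $z_n\in B_X$ such that
\begin{equation}\label{norming}
|u_n^*(z_k)|<1/n\quad(k<n),\qquad (x^*-u_n^*)(z_n)>\theta .
\end{equation}
Let $Y$ be the closed linear span of the $z_n$, and restrict all functionals to $Y$. Then $Y$ is separable, has WORTH and does not contain $\ell_1$. Moreover $(u_n^*)$ is weak$^*$-null in $Y^*$ and $\|x^*+u_n^*\|\le1$. By (R1) we may suppose that $(z_n)$ is weakly Cauchy.

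Fix $C>1$ and $\eta>0$ with $C+\eta<\theta$. Apply Lemma~\ref{select} in $Y$ to obtain $(n_k)$, $(y_k)$ and $(e_k)$, and let $N$ be given by Proposition~\ref{gap}. For $j>N$ we use (\ref{gapineq}) with $h=x^*+u_{n_j}^*$ and $n=j$. Since $x^*$ takes the same value at all the $y_k$, the inequality reads
\[
(x^*-u_{n_j}^*)(y_j)+u_{n_j}^*(y_0+y_N)\le C\|y_j\|+\eta+\sum_{k=1}^N|u_{n_j}^*(e_k)| .
\]
Let $j\to\infty$. As $N$ is fixed, the term $u_{n_j}^*(y_0+y_N)$ and the sum on the right tend to $0$. Since $\|y_j-z_{n_j}\|\to0$, (\ref{norming}) yields $\theta\le C+\eta$, a contradiction.

Conversely, let $X$ have $(au^*)$. Let $(x_\alpha)$ be a bounded weakly null net for which both $\lim\|x\pm x_\alpha\|$ exist. Along a subnet, norm-one functionals norming $x+x_\alpha$ can be written as $x^*+x_\alpha^*$ with $(x_\alpha^*)$ weak$^*$-null. Then $\|x^*-x^*_\alpha\|\to1$, and
\[
\lim\|x+x_\alpha\|=\lim\,(x^*+x_\alpha^*)(x+x_\alpha)=\lim\,(x^*-x_\alpha^*)(x-x_\alpha)\le\lim\|x-x_\alpha\| .
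\]
By symmetry $X$ has $(au)$, and hence WORTH.

Next, $(au^*)$ passes to each subspace $Y$. Indeed, if $(y_\alpha^*)$ is bounded and weak$^*$-null in $Y^*$, then along a subnet norm-preserving extensions of $y^*+y_\alpha^*$ have the form $x^*+x_\alpha^*$ with $(x_\alpha^*)$ weak$^*$-null. Since $x^*-x_\alpha^*$ extends $y^*-y_\alpha^*$, we get $\limsup\|y^*-y_\alpha^*\|\le\limsup\|y^*+y_\alpha^*\|$ along this subnet, which suffices. A separable space with $(au^*)$ has a separable dual \cite[Prop.~2.2]{CK}, so $X$ does not contain $\ell_1$.
\end{proof}

Together with the embedding theorem of Cowell and Kalton this gives a criterion which involves only sequences in $X$. It is the analogue for unconditional bases of \cite[Theorems~4.3 and~4.5]{KW}.

\begin{theo}\label{embed}
For a separable Banach space $X$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ has WORTH and contains no copy of $\ell_1$.
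\item[\rm(ii)] For every $\eps>0$ there are a space $Y$ with a shrinking $1$-unconditional basis and a subspace $X_0\subset Y$ with $d(X,X_0)<1+\eps$.
\end{itemize}
\end{theo}

\begin{proof}
By \cite[Th.~4.2]{CK}, condition (ii) is equivalent to $(au^*)$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{cor}\label{james}
Let $X$ be a Banach space with WORTH.
\begin{itemize}
\item[\rm(a)] If $X$ does not contain $\ell_1$, then $X$ is an Asplund space with Pe{\l}czy\'nski's property $(u)$, and all its quotients have WORTH.
\item[\rm(b)] If $X$ contains neither $\ell_1$ nor $c_0$, then $X$ is reflexive.
\end{itemize}
\end{cor}

\begin{proof}
In both cases Theorem~\ref{embed} embeds every separable subspace $Z\subset X$ into a space with a shrinking unconditional basis. Hence $Z^*$ is separable and $Z$ has property $(u)$ \cite[Section~1.c]{LT2}. Also, a subspace of a space with an unconditional basis is reflexive if it contains neither $c_0$ nor $\ell_1$ \cite{BP}. The Asplund property, property $(u)$ and reflexivity are determined by separable subspaces. Finally, $(au^*)$ passes to quotients, since $(X/W)^*$ is the weak$^*$-closed subspace $W^\perp$ of $X^*$.
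\end{proof}

A separable space has the \emph{shrinking unconditional metric approximation property} (cf.\ \cite{CaK}) if there are finite-rank operators $T_n$ such that $T_n$ and $T_n^*$ converge strongly to the respective identities and $\|\Id-2T_n\|\to1$. The following result parallels \cite[Th.~3.13]{KW}.

\begin{cor}\label{umap}
A separable Banach space $X$ has the shrinking unconditional metric approximation property if and only if it has WORTH and the metric approximation property and does not contain $\ell_1$.
\end{cor}

\begin{proof}
Given $(T_n)$ as above, $X^*$ is separable and $\limsup\|T_n\|\le1$. If $(x_k)$ is weakly null, then $\|T_nx_k\|\to0$ as $k\to\infty$, and so
\[
\limsup_k\|x-x_k\|\le\|\Id-2T_n\|\limsup_k\|x+x_k\|+2\|x-T_nx\| .
\]
Letting $n\to\infty$ gives WORTH.

For the converse, $X$ has $(au^*)$ by Theorem~\ref{main}. Lima \cite{Lima} proved that a separable space with $(au^*)$ whose dual has the approximation property has the shrinking unconditional metric approximation property (see also \cite[Section~1]{CK}). We check the hypothesis on $X^*$ by a standard argument, cf.\ \cite{GoSa}. Let $(S_n)$ be finite-rank contractions converging strongly to $\Id$. Then $S_n^*u^*\to u^*$ in norm for each weak$^*$-strongly exposed point $u^*$ of $B_{X^*}$. By \cite[Prop.~2.2]{CK}, $X^*$ is separable and has no proper closed $1$-norming subspace. Separability implies that these points have weak$^*$-dense convex hull in $B_{X^*}$ \cite{Phe}. Their closed span is therefore $X^*$, and $S_n^*\to\Id$ strongly.
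\end{proof}

To measure the failure of WORTH, let $\mu(X)$ be the least $\mu\ge1$ such that
\[
\limsup\|x-x_n\|\le\mu\limsup\|x+x_n\|
\]
for all $x\in X$ and all weakly null sequences $(x_n)$; compare \cite{Sims2}. Thus $X$ has WORTH if and only if $\mu(X)=1$.

\medskip
\noindent\emph{Remarks.} (1) Theorem~\ref{main} has no approximate version. For $1<p<\infty$ let $J_p$ be the James space, that is, the completion of the finitely supported sequences under
\[
\|x\|=\sup\Bigl(\sum_i\Bigl|\sum_{k\in I_i}x(k)\Bigr|^p\Bigr)^{1/p},
\]
where $(I_i)$ runs through the finite families of disjoint intervals. It has codimension one in its bidual, so it is nonreflexive and contains neither $c_0$ nor $\ell_1$. If the support of $x$ precedes that of $y$, then
\[
\|x-y\|\le2^{1-1/p}(\|x\|^p+\|y\|^p)^{1/p}\le2^{1-1/p}\|x+y\|.
\]
Hence $\mu(J_p)\le2^{1-1/p}$, which tends to $1$ as $p\to1$. On the other hand, put $x^*(x)=\sum_kx(k)$ and $x_n^*(x)=-\sum_{k>n}x(k)$. Then $(x_n^*)$ is weak$^*$-null, $\|x^*+x_n^*\|=1$ and $\|x^*-x_n^*\|\ge2$, whatever the value of $p$. The same spaces show that Corollary~\ref{james}(b) fails under the assumption $\mu(X)\le1+\eps$.

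(2) If $\ell_1$ is admitted, WORTH does not give even an isomorphic embedding into a space with an unconditional basis. Schur spaces have WORTH, there is a separable Schur space with the Daugavet property \cite{KaW}, and no space with the Daugavet property has such an embedding \cite{KSSW}.

\section{WORTH and the fixed point property}

In this section we answer Sims's question. Lin's proof for $1$-unconditional bases \cite{Lin} cuts a vector into three parts by coordinate projections and estimates the sum of any two of them. We follow his scheme. By the last remark we cannot borrow the projections from a larger space. On a weakly compact set, however, two successive weak limits can take their place, and then no gap has to be skipped.

Fix a free ultrafilter $\U$ on $\N$. Let $W(X)$ be the vector space of double sequences $v=(v_{nm})$ in $X$ with relatively weakly compact range, equipped with the seminorm
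\[
[v]=\lim_{n,\U}\lim_{m,\U}\|v_{nm}\| .
\]
For $v\in W(X)$ let $u_n$ be the weak limit of $(v_{nm})_m$ along $\U$, and let $a$ be the weak limit of $(u_n)$ along $\U$. Put $b_n=u_n-a$ and $c_{nm}=v_{nm}-u_n$. Regarding $a$, $b$ and $c$ as elements of $W(X)$, we have $v=a+b+c$, and we call $(a,b,c)$ the \emph{splitting} of $v$. It depends linearly on $v$ and does not change under an equivalent renorming. Also, $(a,\pm b,\pm c)$ is the splitting of $a\pm b\pm c$.

\begin{lemma}\label{split}
Let $X$ be separable, let $\mu=\mu(X)$, and let $v\in W(X)$ have the splitting $(a,b,c)$. Then
\[
[a+b]\le[v],\quad [a+b-c]\le\mu[v],\quad [a-b-c]\le\mu[v],\quad [a-b+c]\le\mu^2[v].
\]
\end{lemma}

\begin{proof}
The first inequality is weak lower semicontinuity of the norm. For the others, let $(z_i)_{i\in I}$ lie in a weakly compact set $Z$ and tend weakly to $0$ along an ultrafilter $\mathcal V$ on $I$. We claim that
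\begin{equation}\label{ultra}
\lim_{\mathcal V}\|x-z_i\|\le\mu\lim_{\mathcal V}\|x+z_i\|\qquad(x\in X).
\end{equation}
Since $X$ is separable, $Z$ is weakly metrizable. So we can choose indices $i_k$ such that $z_{i_k}\to0$ weakly and $\|x\pm z_{i_k}\|\to\lim_{\mathcal V}\|x\pm z_i\|$, and (\ref{ultra}) follows from the definition of $\mu$.

For the second inequality apply (\ref{ultra}), for each $n$, to $x=a+b_n$ and $(c_{nm})_m$. For the third apply it to $x=a$ and the family $(b_n+c_{nm})$. This family tends weakly to $0$ along the product ultrafilter $\U\otimes\U$, whose limits are the iterated limits defining $[\,\cdot\,]$. The fourth inequality results from applying the third and the second in succession.
\end{proof}

\begin{prop}\label{three}
Let $X$ be separable and fail the weak fixed point property, and let $\mu=\mu(X)$. Suppose that $[a-b+c]\le\nu[a+b+c]$ for all splittings $(a,b,c)$. Then $\mu^2+\mu+\nu\ge5$.
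\end{prop}

\begin{proof}
We begin with the usual reductions, for which see \cite{GK}. There are a weakly compact convex set $K$ of diameter $1$ and a nonexpansive map $T\colon K\to K$ which leaves no proper nonempty closed convex subset invariant. The Goebel--Karlovitz lemma states that every sequence $(x_n)$ in $K$ with $\|Tx_n-x_n\|\to0$ satisfies $\|x_n-x\|\to1$ for all $x\in K$. Fix such a sequence. After passing to a subsequence and translating, we may assume that it is weakly null; in particular $0\in K$.

For $0<t<1$ and $x\in K$, the contraction principle gives a unique $Rx\in K$ with $Rx=tx+(1-t)T(Rx)$. This equation implies
\[
\|Rx-Ry\|\le\|x-y\|,\qquad\|T(Rx)-Rx\|\le t,\qquad\|Rx-x\|\le t^{-1}\|Tx-x\| .
\]
Given $\eps>0$, the second estimate and the Goebel--Karlovitz lemma allow us to fix $t$ so small that $\|Rx\|\ge1-\eps$ for all $x\in K$. By the third estimate, $\|Rx_n-x_n\|\to0$.

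Define $p,q,w\in W(X)$ by
\[
p_{nm}=x_n,\qquad q_{nm}=x_m,\qquad w_{nm}=R\bigl(\tfrac12(x_n+x_m)\bigr).
\]
Then $[w]\ge1-\eps$. The splittings of $p$ and $q$ are $(0,p,0)$ and $(0,0,q)$. We have $[p-q]\le1$, and so $[p+q]\le\mu$ by Lemma~\ref{split}. Comparing $w_{nm}$ with $Rx_m$, $Rx_n$ and $R0$, we obtain
\[
[w-q]\le\tfrac12,\qquad[w-p]\le\tfrac12,\qquad[w-R0]\le\tfrac12\mu .
\]

Let $(a,b,c)$ be the splitting of $w$. These three differences have the splittings $(a,b,c-q)$, $(a,b-p,c)$ and $(a-R0,b,c)$. Lemma~\ref{split} and the assumption on $\nu$ give
\begin{align*}
[a+b]&\le[w-q]\le\tfrac12,\\
[a+c]&\le\tfrac12[a+(b-p)+c]+\tfrac12[a-(b-p)+c]\le\tfrac14(1+\nu),\\
[b+c]&\le\tfrac12[(a-R0)+b+c]+\tfrac12[(a-R0)-b-c]\le\tfrac14\mu(1+\mu).
\end{align*}
Since $2w=(a+b)+(a+c)+(b+c)$, it follows that $8(1-\eps)\le3+\nu+\mu+\mu^2$. Now let $\eps\to0$.
\end{proof}

\begin{theo}\label{fpp}
Every Banach space with WORTH has the weak fixed point property. More generally, $X$ has this property in each of the following cases:
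\begin{itemize}
\item[\rm(a)] $\mu(X)<\frac14(\sqrt{41}-1)$.
\item[\rm(b)] $d(X,Y)<\sqrt6-1$ for some Banach space $Y$ with WORTH.
\end{itemize}
\end{theo}

\begin{proof}
Both hypotheses pass to subspaces. A continuous selfmap of a closed convex set has a nonempty separable closed convex invariant subset, so we may assume that $X$ is separable. Put $\mu=\mu(X)$.

In case (a) we take $\nu=\mu^2$ by Lemma~\ref{split}. Then $\mu^2+\mu+\nu=2\mu^2+\mu<5$, and Proposition~\ref{three} applies.

In case (b), $X$ carries a norm $|\cdot|$ with WORTH such that $|x|\le\|x\|\le D|x|$, where $D<\sqrt6-1$. Hence $\mu\le D$. Lemma~\ref{split} for the norm $|\cdot|$ shows that we may take $\nu=D$. Thus $\mu^2+\mu+\nu\le D^2+2D<5$, and Proposition~\ref{three} applies again.
\end{proof}

In particular, part (b) covers every space with an unconditional basis whose sign changes have norm at most some $D<\sqrt6-1\approx1.449$. The corresponding bound in \cite{Lin} is $\frac12(\sqrt{33}-3)\approx1.372$.

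\section{Open questions}

We end with three problems which our arguments do not settle.

\begin{problem}
Does every separable space with $(au)$ embed almost isometrically into spaces with a $1$-unconditional basis? The condition is necessary, and Theorem~\ref{embed} gives a positive answer if $\ell_1$ is absent. By Remark~(2) of Section~3, nets cannot be replaced by sequences here.
\end{problem}

\begin{problem}
Is there an isomorphic form of Theorem~\ref{embed}? Suppose that $X$ is separable, does not contain $\ell_1$, and has both property $(u)$ and the unconditional tree property of \cite{JZ}. Must $X$ embed into a space with a shrinking unconditional basis? The James spaces show that property $(u)$ cannot be dropped. Proposition~\ref{gap} does not apply, because it needs the product of the constants $\lambda_m$ to converge.
\end{problem}

\begin{problem}
What are the best constants in Theorem~\ref{fpp}? If no restriction on the distance were needed in part (b), every space with an unconditional basis would have the weak fixed point property. This is a well-known open problem; see \cite{Bar} for recent partial results.
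\end{problem}

\end{document}
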